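\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\BK}{{\mathbb K}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\gap}{\widehat{\delta}}
\newcommand{\ands}{\quad\mbox{and}\quad}
\DeclareMathOperator{\kr}{Ker}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\qd}{qd}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
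\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Fredholm essential complexes have an index, on arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An essential complex is a finite sequence of Banach space operators in which consecutive products are compact. Fredholm essential complexes have been studied since the early 1980s, but an index for them has been available only under an additional hypothesis: the spaces are Hilbert spaces, the complex splits modulo compact operators, or the products have finite rank. We construct an index without any such hypothesis. It extends the Euler characteristic and the earlier indices, and it is unchanged by perturbations that are compact or have small measure of noncompactness. In particular, every Fredholm tuple of essentially commuting Banach space operators has a stable index. The index is a relative dimension of the two columns of a Schur coupling matrix. It cannot be obtained by lifting: there is a Fredholm essential complex $0\to\ell^2\to\cZ\to\ell^2\to0$ whose spaces carry no Fredholm complex at all.
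\end{abstract}

\maketitle

\section{Introduction}

In what follows $\cX$, $\cY$ and $\cZ$ are Banach spaces over $\BK=\mathbb R$ or $\BK=\mathbb C$. Operators are bounded and linear, and $\cB(\cX,\cY)$ is the space of operators from $\cX$ to $\cY$. Subspaces are closed, and finite direct sums carry the maximum norm unless stated otherwise. The index of a semi-Fredholm operator is the dimension of its kernel minus the codimension of its range. The remaining terminology is collected at the end of this introduction.

A sequence of operators
\begin{equation}\label{complex}
0\longrightarrow\cX_0\xrightarrow{\ d_0\ }\cX_1\xrightarrow{\ d_1\ }\cdots\xrightarrow{d_{n-1}}\cX_n\longrightarrow0
\end{equation}
is a {\em Fredholm complex} if $d_{i+1}d_i=0$ for all $i$ and the cohomology spaces $H^i$ are finite dimensional. Its index is the Euler characteristic $\sum(-1)^i\dim H^i$. The relations $d_{i+1}d_i=0$ do not survive compact perturbations, and they fail for the Koszul complex of operators that commute only modulo compact operators. This leads to {\em essential complexes}, in which the products $d_{i+1}d_i$ are merely compact. The Fredholm property extends to them in a natural way. However, there are no cohomology spaces left to count, and the problem is whether the index extends as well, with its usual stability properties. We refer to \cite{P82} and to the monographs \cite{AV95,EP96} for the background.

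Several cases have been settled. On Hilbert spaces one can use adjoints, as Curto \cite{C81} did for tuples, or one can perturb the essential complex compactly into a complex \cite{T07,W12}. Putinar's work \cite{P82} covers essential complexes that split modulo compact operators. For complexes of general Banach spaces, stability of the Euler characteristic under small perturbations is due to Vasilescu \cite{V79} and Albrecht and Vasilescu \cite{AV86}. Stability under compact perturbations was proved considerably later by Ambrozie \cite{A96a,A96b}, who for this purpose extended the index to the case where the products $d_{i+1}d_i$ have finite rank. M\"uller \cite{M97} obtained the semi-Fredholm version. To our knowledge these are the most general results so far, and the case of compact products has remained open.

Our main result, Theorem \ref{T:main}, provides the index for all Fredholm essential complexes, and also for semi-Fredholm ones. No complementation or approximation property is assumed. In Section \ref{S:lift} we give a Fredholm essential complex to which none of the earlier definitions applies, even after a compact perturbation. In Section \ref{S:cases} we check that the new index agrees with the earlier ones where those are defined.

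Our construction extends a corner index from the argument by which ter Horst, Messerschmidt, Ran and Roelands \cite[Theorem 2.1]{tHMRR19} separated Schur coupling from equivalence after extension. They consider $2\times2$ block operators whose off-diagonal corners are inessential. If the diagonal corners are invertible, then the Schur complements always have index $0$. If instead the block operator is invertible, then its diagonal corners are Fredholm, and their index can be nonzero. (This corner index already occurs in Douady's paper \cite{D65}.) Now let $S:\cX\to\cY$ and $T:\cY\to\cX$ be the even and the odd part of a Fredholm essential complex, and consider the Schur coupling matrix
\begin{equation}\label{SC}
\begin{bmatrix}I&tT\\ tS&I\end{bmatrix}\quad\mbox{on }\cX\oplus\cY,\qquad t>0.
\end{equation}
Its Schur complements $I-t^2TS$ and $I-t^2ST$ have index $0$, but there is an analogue of the corner index. Let $M_t$ and $N_t$ be the ranges of the two columns of \eqref{SC}. We show that the corner $M_t\to(\cX\oplus\cY)/N_t$ of the identity operator has measure of noncompactness $O(1/t)$. The index of the essential complex should then be the index of the diagonal corner $M_t\to N_t$. Forming that corner would require projections onto $N_t$ with controlled norms, and these are not available. In Section \ref{S:rel} we show that its index can be defined all the same.

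The resulting relative dimension extends the familiar one for complemented subspaces, for which see \cite{AM09}. The use of Borsuk-type theorems to compare nearby subspaces goes back to Krein, Krasnosel'skii and Milman (see \cite[Section IV.2]{K76}), and gaps and nonlinear homogeneous maps are established tools for Banach space complexes \cite{V79,AV86,AV95}. The step we add is to measure the quotient of two subspaces that are only approximately nested by the cohomological index of \cite{FR78}.

We turn to the definitions. Let $\wt\cX$ be the quotient of $\ell^\infty(\cX)$ by the subspace of relatively compact sequences \cite{BHW77}. An operator $S\in\cB(\cX,\cY)$ induces $\wt S\in\cB(\wt\cX,\wt\cY)$. The number $\|\wt S\|\le\|S\|$ is a measure of noncompactness, which vanishes exactly when $S$ is compact. An essential complex \eqref{complex} is {\em Fredholm} if the induced complex $(\wt\cX_i,\wt d_i)$ is exact. An {\em essential pair} $(S,T)$ consists of $S\in\cB(\cX,\cY)$ and $T\in\cB(\cY,\cX)$ with $ST$ and $TS$ compact. It is {\em upper semi-Fredholm} if $\kr\wt S=\ran\wt T$ and $\ran\wt S$ is closed. It is {\em Fredholm} if both $(S,T)$ and $(T,S)$ are upper semi-Fredholm, that is, if $\kr\wt S=\ran\wt T$ and $\kr\wt T=\ran\wt S$. We identify an essential complex with the essential pair given by $\cX=\bigoplus\cX_{2i}$, $\cY=\bigoplus\cX_{2i+1}$, $S=\bigoplus d_{2i}$ and $T=\bigoplus d_{2i+1}$. The two meanings of Fredholm then agree.

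For subspaces $M,N$ of $\cZ$, with $B_M$ the closed unit ball of $M$, put
\[
\delta(M,N)=\sup_{x\in B_M}\dist(x,N),\qquad
\delta_e(M,N)=\inf_{\dim E<\infty}\delta(M,N+E),
\]
and let $\gap(M,N)=\max\{\delta(M,N),\delta(N,M)\}$ be the {\em gap}. Thus $\delta_e(M,N)=0$ means that the natural map $M\to\cZ/N$ is compact. Annihilators satisfy $\delta(N^\perp,M^\perp)=\delta(M,N)$; see \cite[Theorem IV.2.9]{K76}.

A map $f$ is {\em homogeneous} if $f(\lambda x)=\lambda f(x)$ for all nonzero $\lambda\in\BK$. By Michael's form of the Bartle--Graves theorem \cite[Proposition 7.2]{M56}, the quotient map $\cZ\to\cZ/M$ has a continuous homogeneous right inverse $s$ with $\|s(y)\|\le2\|y\|$. Hence $\pi_M(x)=x-s(x+M)$ is a continuous homogeneous map from $\cZ$ to $M$ with
\begin{equation}\label{pi}
\|x-\pi_M(x)\|\le2\dist(x,M).
\end{equation}
Write $\wt M\subset\wt\cZ$ for the set of classes of bounded sequences in $M$. If $S$ has closed range, then
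\begin{equation}\label{tilde}
\ran\wt S=\wt{\ran S}\ands\kr\wt S=\wt{\kr S}.
\end{equation}
The first identity follows from the open mapping theorem. For the second, note that $(x_k-\pi_{\kr S}(x_k))$ is relatively compact whenever $(Sx_k)$ is. Taking for $S$ a quotient map shows that $\wt M$ is closed.

\section{Fredholm essential complexes have an index}\label{S:main}

This section contains the main theorem and its application to tuples of operators.

\begin{theorem}\label{T:main}
To every upper semi-Fredholm essential pair $(S,T)$ one can assign an index $\Ind(S,T)\in\BZ\cup\{-\infty\}$ in such a way that the following hold.
\begin{itemize}
\item[(1)] If $(S,T)$ is Fredholm, then $\Ind(S,T)$ is an integer, equal to $-\Ind(T,S)$.
\item[(2)] A Fredholm complex is Fredholm as an essential complex, and its index is its Euler characteristic.
\item[(3)] If $(S,T)$ is upper semi-Fredholm (Fredholm), then there is an $\eta>0$ such that every essential pair $(S',T')$ with $\|\wt S'-\wt S\|\le\eta$ and $\|\wt T'-\wt T\|\le\eta$ is upper semi-Fredholm (Fredholm) and has the same index as $(S,T)$.
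\item[(4)] The index is additive for direct sums, and $\Ind(BSA^{-1},ATB^{-1})=\Ind(S,T)$ for invertible operators $A:\cX\to\cX'$ and $B:\cY\to\cY'$.
\item[(5)] The pair $(T^*,S^*)$ is upper semi-Fredholm and $\Ind(T^*,S^*)=\Ind(S,T)$.
\end{itemize}
In particular, the Euler characteristic extends to an integer valued index on all Fredholm essential complexes which is locally constant and invariant under compact perturbations.
\end{theorem}

The index will be defined through the following relative dimension. Its construction is independent of the present section and is carried out in Section \ref{S:rel}.

\begin{proposition}\label{P:rel}
To all subspaces $M,N$ of a Banach space $\cZ$ with $\delta_e(M,N)<10^{-3}$ one can assign $[M:N]\in\BZ\cup\{-\infty\}$ in such a way that in each of the following cases the symbols are defined and the stated identity holds.
\begin{itemize}
\item[(a)] If $\dim M/(M\cap N)<\infty$, then
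\[
[M:N]=\dim M/(M\cap N)-\dim N/(M\cap N).
\]
\item[(b)] If $\delta_e(L,M),\delta_e(M,N)<10^{-4}$, then $[L:N]=[L:M]+[M:N]$.
\item[(c)] If $\delta_e(M,N),\gap(M,M'),\gap(N,N')<10^{-5}$, then $[M':N']=[M:N]$.
\item[(d)] If $J:\cZ\to\cZ'$ is invertible, $\kappa=\|J\|\|J^{-1}\|$ and $\delta_e(M,N)<10^{-3}\kappa^{-2}$, then $[JM:JN]=[M:N]$.
\item[(e)] If $M',N'\subset\cZ'$ and $\delta_e(M,N),\delta_e(M',N')<10^{-4}$, then
\[
[M\oplus M':N\oplus N']=[M:N]+[M':N'].
\]
\item[(f)] If $\delta_e(M,N)<10^{-4}$, then $[N^\perp:M^\perp]=[M:N]$. Moreover, $\delta_e(N^\perp,M^\perp)\le2\delta_e(M,N)$.
\item[(g)] If $A\in\cB(M,N)$ satisfies $\|Ax-x\|\le10^{-6}\|x\|$ on a finite codimensional subspace of $M$, then $A$ is upper semi-Fredholm and $[M:N]=\Ind A$.
\end{itemize}
\end{proposition}

The proof of the theorem needs three lemmas. By the open mapping theorem, an essential pair $(S,T)$ is upper semi-Fredholm if and only if there is a $C\ge1$ such that for every $\xi\in\wt\cX$ some $\zeta\in\wt\cY$ satisfies
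\begin{equation}\label{exact}
\|\zeta\|\le C\|\xi\|\ands\|\xi-\wt T\zeta\|\le C\|\wt S\xi\|.
\end{equation}
In that case we call $C$ an {\em exactness constant} of $(S,T)$.

\begin{lemma}\label{L:iterate}
Let $(S,T)$ be an essential pair and $C\ge1$. Suppose that for every $\xi\in\wt\cX$ there is a $\zeta\in\wt\cY$ with $\|\zeta\|\le C\|\xi\|$ and $\|\xi-\wt T\zeta\|\le C\|\wt S\xi\|+\frac14\|\xi\|$. Then $4C$ is an exactness constant of $(S,T)$.
\end{lemma}

\begin{proof}[\bf Proof]
Put $\xi_0=\xi$. As long as $\|\xi_k\|>4C\|\wt S\xi\|$, choose $\zeta_k$ for $\xi_k$ as in the hypothesis and put $\xi_{k+1}=\xi_k-\wt T\zeta_k$. Since $\wt S\wt T=0$, we have $\wt S\xi_k=\wt S\xi$ for all $k$, and so $\|\xi_{k+1}\|\le\frac12\|\xi_k\|$. The finite or infinite sum $\zeta=\sum\zeta_k$ satisfies $\|\zeta\|\le2C\|\xi\|$ and $\|\xi-\wt T\zeta\|\le4C\|\wt S\xi\|$.
\end{proof}

\begin{lemma}\label{L:seq}
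Let $M,N$ be subspaces of $\cZ$. If the class of every sequence in $B_M$ has distance at most $\alpha$ to $\wt N$, then $\delta_e(M,N)\le2\alpha$.
\end{lemma}

\begin{proof}[\bf Proof]
Suppose $\delta_e(M,N)>\beta>2\alpha$. Choose $z_k\in B_M$ inductively, at distance more than $\beta$ from $N+\operatorname{span}\{z_1,\dots,z_{k-1}\}$. By hypothesis there are $n_k\in N$ and a relatively compact sequence $(c_k)$ with $\sup_k\|z_k-n_k-c_k\|<\beta/2$. For $j<k$ with $\|c_j-c_k\|$ small enough we get $\dist(z_k-z_j,N)<\beta$, a contradiction.
\end{proof}

Consider the following subspaces of $\cX\oplus\cY$:
\[
\Gamma(S)=\{(x,Sx):x\in\cX\}\ands\Gamma'(T)=\{(Ty,y):y\in\cY\}.
\]
The columns of \eqref{SC} have ranges $M_t=\Gamma(tS)$ and $N_t=\Gamma'(tT)$. Clearly
\begin{equation}\label{graphs}
\gap(\Gamma(S_1),\Gamma(S_2))\le\|S_1-S_2\|,\qquad\gap(\Gamma'(T_1),\Gamma'(T_2))\le\|T_1-T_2\|.
\end{equation}

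\begin{lemma}\label{L:columns}
Let $(S,T)$ be an essential pair.
\begin{itemize}
\item[(1)] Let $C$ be an exactness constant of $(S,T)$ and $t\ge C$. If $S'$ and $T'$ are any operators with $\|\wt S'-\wt S\|\le t^{-2}$ and $\|\wt T'-\wt T\|\le t^{-2}$, then
\[
\delta_e(\Gamma(tS'),\Gamma'(tT'))\le10C/t.
\]
\item[(2)] If $\delta_e(M_t,N_t)<1/12$ for some $t\ge1$, then $(S,T)$ is upper semi-Fredholm.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
For (1), the class of a sequence in the unit ball of $\Gamma(tS')$ has the form $(\xi,t\wt S'\xi)$ with $\|\xi\|\le1$ and $\|\wt S'\xi\|\le1/t$. Hence $\|\wt S\xi\|\le2/t$. Choose $\zeta_0$ for $\xi$ as in \eqref{exact} and put $\zeta=t\wt S\xi+t^{-1}\zeta_0$. Then $\|\zeta\|\le3$, and $t\wt T\zeta=\wt T\zeta_0$ because $\wt T\wt S=0$. Therefore
\[
\|\xi-t\wt T'\zeta\|\le\frac{2C}t+\frac3t\ands\|t\wt S'\xi-\zeta\|\le\frac1t+\frac Ct.
\]
Both bounds are at most $5C/t$, so Lemma \ref{L:seq} gives the claim.

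For (2), choose a finite dimensional $E$ with $E\cap N_t=\{0\}$ and $\delta(M_t,N_t+E)<1/12$. Let $\xi\ne0$ be the class of $(x_k)$. The class of the sequence $z_k=(x_k,tSx_k)$ has norm $\rho=\max\{\|\xi\|,t\|\wt S\xi\|\}$, so its terms can be divided into finitely many sets of diameter at most $3\rho$. Fix one term in each set and subtract it from all terms of that set. This does not change $\xi$, so we may assume $\|z_k\|\le3\rho$. There are then $y_k\in\cY$ and $e_k\in E$ with
\[
\|z_k-(tTy_k,y_k)-e_k\|\le\rho/4.
\]
The sequences $(y_k)$ and $(e_k)$ are bounded, since $N_t+E$ is a topological direct sum. Thus the class $\zeta$ of $(ty_k)$ satisfies
\[
\|\xi-\wt T\zeta\|\le\rho/4\le t\|\wt S\xi\|+\tfrac14\|\xi\|,\qquad
\|\zeta\|\le2t\rho\le2t(1+t\|S\|)\|\xi\|.
\]
Now apply Lemma \ref{L:iterate}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main}]
Letters (a)--(g) refer to Proposition \ref{P:rel}. Let $C$ be an exactness constant of $(S,T)$. For $t>10^6C$, Lemma \ref{L:columns} gives $\delta_e(M_t,N_t)\le10C/t<10^{-5}$. By (c) and \eqref{graphs}, the function $t\mapsto[M_t:N_t]$ is locally constant on this half-line, hence constant. Define
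\begin{equation}\label{def}
\Ind(S,T)=[\Gamma(tS):\Gamma'(tT)],\qquad t>10^6C.
\end{equation}
This value does not depend on the choice of $C$.

If $(S,T)$ is Fredholm, then interchanging the two coordinates shows that $\delta_e(N_t,M_t)\to0$ and that $\Ind(T,S)=[N_t:M_t]$ for large $t$. By (b) and (a) we have $[M_t:N_t]+[N_t:M_t]=0$. So neither term is $-\infty$, which proves (1).

Item (4) follows from (e), and from (d) with $J=A\oplus B$, by taking $t$ large.

To prove (3), put $t=10^7C$ and $\eta=t^{-2}$, and let $(S',T')$ be as in the statement. If $\xi$ and $\zeta$ satisfy \eqref{exact}, then
\[
\|\xi-\wt T'\zeta\|\le C\|\wt S'\xi\|+2C\eta\|\xi\|.
\]
By Lemma \ref{L:iterate}, the pair $(S',T')$ is upper semi-Fredholm with exactness constant $4C$. As $t>10^6\cdot4C$, both indices can be computed with this $t$. For $0\le s\le1$ let $S_s=S+s(S'-S)$ and $T_s=T+s(T'-T)$. These need not form an essential pair, but Lemma \ref{L:columns}(1) still gives $\delta_e(\Gamma(tS_s),\Gamma'(tT_s))\le10^{-6}$. By (c) and \eqref{graphs}, $[\Gamma(tS_s):\Gamma'(tT_s)]$ does not depend on $s$. Hence the two indices agree. In the Fredholm case, apply the same argument to $(T,S)$ and take the smaller $\eta$.

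For (5), the dual of $\cX\oplus\cY$ is $\cX^*\oplus\cY^*$ with the sum norm, and
\[
N_t^\perp=\{(f,-tT^*f):f\in\cX^*\},\qquad M_t^\perp=\{(-tS^*g,g):g\in\cY^*\}.
\]
The operator $J(f,g)=(f,-g)$, from the sum norm to the maximum norm, has $\kappa\le2$ and maps these subspaces onto $\Gamma(tT^*)$ and $\Gamma'(tS^*)$. By (f), $\delta_e(\Gamma(tT^*),\Gamma'(tS^*))\to0$ as $t\to\infty$. So $(T^*,S^*)$ is upper semi-Fredholm by Lemma \ref{L:columns}(2), and the indices agree by (d) and (f).

It remains to prove (2). We show more generally that
\begin{equation}\label{closed}
\Ind(S,T)=[\kr S:\ran T]+[\ran S:\kr T]
\end{equation}
whenever $(S,T)$ is upper semi-Fredholm and $S$ and $T$ have closed range. By \eqref{tilde} and Lemma \ref{L:seq}, $\delta_e(\kr S,\ran T)=\delta_e(\ran S,\kr T)=0$. Put
\[
M_\infty=\kr S\oplus\ran S\ands N_\infty=\ran T\oplus\kr T.
\]
Choose $C_1$ such that each $y\in\ran S$ equals $Sx'$ for some $x'$ with $\|x'\|\le C_1\|y\|$. With $x'$ chosen in this way, $(x,y)\in M_t$ implies $(x-x'/t,y)\in M_\infty$, and $(x,y)\in M_\infty$ implies $(x+x'/t,y)\in M_t$. Hence $\gap(M_t,M_\infty)\le C_1/t$. Likewise $\gap(N_t,N_\infty)\to0$. So $\Ind(S,T)=[M_\infty:N_\infty]$ by (c), and \eqref{closed} follows from (e).

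In a Fredholm complex each range has finite codimension in the next kernel and is therefore closed. By \eqref{tilde} the induced complex is exact. By \eqref{closed} and (a), the index is $\dim(\kr S/\ran T)-\dim(\kr T/\ran S)$, which is the Euler characteristic.
\end{proof}

For a single Fredholm operator the index is even invariant under inessential perturbations, and this is the fact used in \cite{tHMRR19}. No index for complexes can have that property.

\begin{example}
Let $q:\ell^1\to\ell^2$ be surjective and let $V$ be the forward shift on $\ell^2$. The complexes $0\to\kr q\to\ell^1\to\ell^2\to0$ with last map $q$ and $Vq$ have Euler characteristic $0$ and $1$, respectively. The difference $q-Vq$ is strictly singular, hence inessential, as is every operator from $\ell^1$ to $\ell^2$.
\end{example}

A tuple $(A_1,\dots,A_n)$ of operators on $\cX$ is {\em essentially commuting} if all $A_iA_j-A_jA_i$ are compact. The maps $x\otimes\omega\mapsto\sum_iA_ix\otimes(e_i\wedge\omega)$ between the spaces $\cX\otimes\Lambda^k\BK^n$ then form an essential complex, the Koszul complex of the tuple. The tuple is {\em Fredholm} if this essential complex is, and in that case we define its index by Theorem \ref{T:main}.

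\begin{corollary}\label{C:tuples}
On every Banach space, the index of essentially commuting Fredholm tuples is integer valued, locally constant and invariant under compact perturbations. For a commuting tuple with finite dimensional Koszul cohomology it is the Euler characteristic. If $(A,A_2,\dots,A_n)$ and $(B,A_2,\dots,A_n)$ are essentially commuting Fredholm tuples, then so is $(AB,A_2,\dots,A_n)$, and its index is the sum of their indices.
\end{corollary}

\begin{proof}[\bf Proof]
Only the last statement needs an argument. Let $R_s$ be the scalar rotation matrix with angle $s$, acting on $\cX\oplus\cX$, and put $D_s=(A\oplus I)R_s(I\oplus B)R_s^{-1}$. The Koszul complex of a commuting tuple is a mapping cone. It is exact if and only if the first operator acts bijectively on the Koszul cohomology of the remaining ones. Each of the four factors of $\wt D_s$ acts bijectively on the Koszul cohomology of $(\wt A_i\oplus\wt A_i)_{i\ge2}$. Hence $(D_s,A_2\oplus A_2,\dots,A_n\oplus A_n)$ is a path of essentially commuting Fredholm tuples, with $D_0=A\oplus B$ and $D_{\pi/2}=AB\oplus I$. Similarly, the path $(I,sA_2,\dots,sA_n)$ shows that $(I,A_2,\dots,A_n)$ has index $0$. The claim now follows from items (3) and (4) of Theorem \ref{T:main}.
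\end{proof}

\section{Relative dimension without complements}\label{S:rel}

Here we prove Proposition \ref{P:rel}. A {\em cone} is a subset $A$ of $\cZ\setminus\{0\}$ that is invariant under multiplication by nonzero scalars. Its set of lines $\BP(A)$ is a metrizable space and carries a tautological $\BK$-line bundle $L_A$. We use singular cohomology with coefficients in $\BZ/2$. Let $c_A\in H^*(\BP(A))$ be the top Stiefel--Whitney class of the real vector bundle underlying $L_A$; it has degree $1$ if $\BK=\mathbb R$ and degree $2$ if $\BK=\mathbb C$. The {\em cohomological index} of $A$ is
\[
\gamma(A)=\inf\{k\ge0:c_A^k=0\}\in\{0,1,2,\dots,\infty\},
\]
with $\gamma(\emptyset)=0$; compare \cite{FR78}.

\begin{definition}
For subspaces $U,V$ of $\cZ$ and $r>0$, put
\[
\cA_r(V,U)=\{v\in V:\dist(v,U)>r\|v\|\}.
\]
The {\em quotient dimension} of $V$ by $U$ is $\qd(V,U)=\gamma(\cA_{1/4}(V,U))$.
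\end{definition}

We do not require $U\subset V$. The main point is that $\qd$ behaves like the dimension of a quotient space as soon as the inclusion holds approximately.

\begin{proposition}\label{P:add}
Let $U,V,W$ be subspaces of $\cZ$.
\begin{itemize}
\item[(1)] If $U\subset V$, then $\qd(V,U)=\dim V/U$.
\item[(2)] If $\delta(U,V),\delta(V,W),\delta(U,W)\le10^{-3}$, then
\[
\qd(W,U)=\qd(W,V)+\qd(V,U).
\]
\item[(3)] $\qd(V,U)=\qd(U^\perp,V^\perp)$.
\end{itemize}
\end{proposition}

Two lemmas precede the proof. The first lists known properties of $\gamma$. Its last item is a form of the additivity of the cohomological index under joins (see \cite{G90}). We include a proof since our cones need not be locally compact.

\begin{lemma}\label{L:gamma}
Let $A$, $B$ and $D$ be cones, possibly in different spaces, with $D\subset\cZ$.
\begin{itemize}
\item[(1)] If $f:A\to B$ is continuous and homogeneous, then $\gamma(A)\le\gamma(B)$. The same holds if instead $f$ is continuous and $f(\lambda x)=\bar\lambda f(x)$ for all $\lambda\ne0$.
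\item[(2)] $\gamma(\cZ\setminus\{0\})=\dim\cZ\in\{0,1,\dots,\infty\}$.
\item[(3)] If $A$ is the union of two relatively open cones $A_1$ and $A_2$, then $\gamma(A)\le\gamma(A_1)+\gamma(A_2)$.
\item[(4)] Let $f:A\to\cZ$ and $g:B\to\cZ$ be continuous and homogeneous, and put $f(0)=g(0)=0$. If $f(x)+g(y)\in D$ whenever $x\in A\cup\{0\}$ and $y\in B\cup\{0\}$ are not both zero, then $\gamma(D)\ge\gamma(A)+\gamma(B)$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
In (1), $f$ induces a map $\BP(A)\to\BP(B)$ which pulls $L_B$ back to $L_A$, as a real vector bundle. So it pulls $c_B$ back to $c_A$. Item (2) follows from (1) and the fact that the projective space of $\BK^k$ has cohomology ring $(\BZ/2)[c]/(c^k)$. In (3) we may assume that $a_i=\gamma(A_i)$ is finite for $i=1,2$. Then $c_A^{a_i}$ lifts to $H^*(\BP(A),\BP(A_i))$, so $c_A^{a_1+a_2}$ lifts to $H^*(\BP(A),\BP(A))=0$.

If $A$ or $B$ is empty, then (4) follows from (1). Otherwise take integers $1\le a\le\gamma(A)$ and $1\le b\le\gamma(B)$. Pull $L_A$ and $L_B$ back to $\Omega=\BP(A)\times\BP(B)$, and put $u=c_A\times1$ and $v=1\times c_B$. Let $Q$ be the projective bundle of $L_A\oplus L_B$ over $\Omega$, and let $c$ be the top Stiefel--Whitney class of its tautological line bundle. By the projective bundle theorem \cite[Chapter 17]{H94}, $H^*(Q)$ is a free $H^*(\Omega)$-module with basis $1,c$, and $(c+u)(c+v)=0$. Induction on $m\ge1$ gives
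\[
c^m=h_{m-1}\,c+uv\,h_{m-2},\qquad\mbox{where } h_k=\sum_{i+j=k}u^iv^j\mbox{ and }h_{-1}=0.
\]
Over a field the cross product is injective on $H^*(\BP(A))\otimes H^*(\BP(B))$. The terms of $h_{a+b-2}$ have different bidegrees, and one of them is $c_A^{a-1}\times c_B^{b-1}\ne0$. Hence $h_{a+b-2}\ne0$ and $c^{a+b-1}\ne0$. The map $(x,y)\mapsto f(x)+g(y)$ is linear and injective on each fibre of $L_A\oplus L_B$. It induces a continuous map $Q\to\BP(D)$ which pulls $c_D$ back to $c$. Thus $\gamma(D)\ge a+b$.
\end{proof}

\begin{lemma}\label{L:threshold}
If $0<r\le1/4$ and $24\,\delta(U,V)\le r$, then $\gamma(\cA_r(V,U))=\qd(V,U)$.
\end{lemma}

\begin{proof}[\bf Proof]
We have $\cA_{1/4}(V,U)\subset\cA_r(V,U)$. By Lemma \ref{L:gamma}(1) it suffices to show that $f(v)=v-\pi_V(\pi_U(v))$ maps $\cA_r(V,U)$ into $\cA_{1/4}(V,U)$. Let $v\in V$ with $\rho=\dist(v,U)>r\|v\|$. By \eqref{pi} we have $\|\pi_U(v)\|\le3\|v\|$ and
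\[
\|\pi_U(v)-\pi_V(\pi_U(v))\|\le6\,\delta(U,V)\|v\|\le\rho/4.
\]
Consequently $\dist(f(v),U)\ge3\rho/4$ and $\|f(v)\|\le9\rho/4$, so $f(v)\in\cA_{1/4}(V,U)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P:add}]
In (1), the quotient map sends $\cA_{1/4}(V,U)$ into $(V/U)\setminus\{0\}$, and its right inverse $s$ from the introduction maps in the opposite direction. Apply items (1) and (2) of Lemma \ref{L:gamma}.

For (2), we first note that for all subspaces $U,V$ and all $x\in\cZ$,
\begin{equation}\label{dist}
\dist(x,V)\le\dist(x,U)+2\delta(U,V)\|x\|.
\end{equation}
Indeed, $\dist(x,V)\le\|x-u\|+\delta(U,V)\|u\|$ for $u\in U$, and only vectors with $\|u\|\le2\|x\|$ matter in computing $\dist(x,U)$. Next, by Lemma \ref{L:threshold}, each of the three quotient dimensions in (2) can be computed with $r=1/30$ as well as with $r=1/4$.

Cover $\cA_{1/4}(W,U)$ by the two relatively open cones on which $\dist(w,V)>\|w\|/30$ and $\dist(w,V)<\|w\|/20$, respectively. The first lies in $\cA_{1/30}(W,V)$. On the second we have $\|w-\pi_V(w)\|\le\|w\|/10$, hence $\dist(\pi_V(w),U)\ge0.15\|w\|$ and $\|\pi_V(w)\|\le1.1\|w\|$. So $\pi_V$ maps the second cone into $\cA_{1/30}(V,U)$. Items (1) and (3) of Lemma \ref{L:gamma} give $\qd(W,U)\le\qd(W,V)+\qd(V,U)$.

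For the opposite inequality, let $w\in\cA_{1/4}(W,V)\cup\{0\}$ and $v\in\cA_{1/4}(V,U)\cup\{0\}$ with $\sigma=\|w\|+\|v\|>0$. Put $\rho=\dist(w+v,U)$. Using \eqref{dist} we find
\[
\|w\|\le4\dist(w+v,V)\le4\rho+0.008\,\sigma,\qquad\|v\|\le4\dist(v,U)\le4\rho+4\|w\|.
\]
Thus $\sigma\le4\rho+5\|w\|\le24\rho+0.04\,\sigma$, that is, $\rho\ge0.04\,\sigma$. The vector $z=w+\pi_W(v)\in W$ is within $0.002\,\sigma$ of $w+v$. Therefore $\dist(z,U)\ge0.038\,\sigma$ and $\|z\|\le1.002\,\sigma$, so $z\in\cA_{1/30}(W,U)$. Lemma \ref{L:gamma}(4) completes the proof of (2).

For (3), let $v\in A=\cA_{1/4}(V,U)$. By the Hahn--Banach theorem there is an $f\in U^\perp$ with
\begin{equation}\label{HB}
\|f\|<\|v\|\ands\operatorname{Re}f(v)>\|v\|^2/4.
\end{equation}
These conditions are open, convex in $f$, and invariant under $(v,f)\mapsto(\lambda v,\bar\lambda f)$. Local sections of $L_A$ and a partition of unity on $\BP(A)$ therefore give a continuous choice $f=\varphi(v)$ with $\varphi(\lambda v)=\bar\lambda\varphi(v)$. By \eqref{HB}, $\dist(f,V^\perp)=\|f|_V\|>\|f\|/4$. Hence $\varphi$ maps $A$ into $\cA_{1/4}(U^\perp,V^\perp)$. Conversely, for $f$ in the latter cone there is a $v\in V$ with $\|v\|<\|f\|$ and $\operatorname{Re}f(v)>\|f\|^2/4$. Every such $v$ lies in $A$, and it can be chosen continuously in the same way. Now apply Lemma \ref{L:gamma}(1) in both directions.
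\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P:rel}]
Call $V$ a {\em finite extension} of $N$ if $N\subset V$ and $\dim V/N<\infty$. When $\delta_e(M,N)<10^{-3}$, choose a finite extension $V$ of $N$ with $\delta(M,V)<10^{-3}$ and define
\begin{equation}\label{reldef}
[M:N]=\dim V/N-\qd(V,M).
\end{equation}
If $W$ is a finite extension of $V$, then $\qd(W,M)=\dim W/V+\qd(V,M)$ by Proposition \ref{P:add}. Any two choices of $V$ have a common finite extension, so \eqref{reldef} does not depend on $V$.

We shall use that
\begin{equation}\label{ext}
\delta_e(M_1,N)\le2\delta_e(M,N)\quad\mbox{for every finite extension $M_1$ of $M$}.
\end{equation}
To see this, let $\varepsilon>0$. Since $M_1/M$ is finite dimensional, there is a finite set $F\subset B_{M_1}$ such that each $x\in B_{M_1}$ is within $\varepsilon$ of some $x'+m$ with $x'\in F$ and $m\in M$. Then $\|m\|\le2+\varepsilon$. So $\delta(M_1,V+\operatorname{span}F)\le\varepsilon+(2+\varepsilon)\delta(M,V)$ for every finite extension $V$ of $N$, and \eqref{ext} follows.

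(a) Take $V=M+N$ in \eqref{reldef} and use Proposition \ref{P:add}(1).

(b) Suppose $\delta_e(L,M),\delta_e(M,N)<\alpha\le10^{-4}$. Choose a finite extension $V$ of $M$ with $\delta(L,V)<\alpha$. By \eqref{ext} there is a finite extension $W$ of $N$ with $\delta(V,W)<2\alpha$. By \eqref{dist},
\begin{equation}\label{five}
\delta_e(L,N)\le\delta(L,W)<5\alpha.
\end{equation}
Proposition \ref{P:add}, applied to the triples $L,V,W$ and $M,V,W$, gives
\[
\qd(W,L)=\qd(W,V)+\qd(V,L),\qquad\qd(W,M)=\qd(W,V)+\dim V/M.
\]
Hence $[L:M]+[M:N]=\dim W/N-\qd(W,V)-\qd(V,L)=[L:N]$.

(c) The cones $\cA_{1/4}(M,M')$ and $\cA_{1/4}(N',N)$ are empty, so $[M':M]=[N:N']=0$. By (b) we get $[M':N]=[M:N]$, and $\delta_e(M',N)<5\cdot10^{-5}$ by \eqref{five}. A second application of (b) gives $[M':N']=[M':N]$.

(d) Choose $V$ with $\delta(M,V)<10^{-3}\kappa^{-2}$, so that $\delta(JM,JV)<10^{-3}\kappa^{-1}$. Put $r=1/(4\kappa)$. Then $J$ maps $\cA_{1/4}(V,M)$ into $\cA_r(JV,JM)$, and $J^{-1}$ maps $\cA_{1/4}(JV,JM)$ into $\cA_r(V,M)$. Lemmas \ref{L:gamma} and \ref{L:threshold} give $\qd(JV,JM)=\qd(V,M)$.

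(e) For a subspace $R$ of $\cZ'$ we have $\delta(M\oplus R,V\oplus R)=\delta(M,V)$. The maps $v\mapsto(v,0)$ and $(v,x)\mapsto v$ show that $\qd(V\oplus R,M\oplus R)=\qd(V,M)$. So $[M\oplus R:N\oplus R]=[M:N]$, and likewise in the second summand. Now apply (b) to $M\oplus M'$, $N\oplus M'$ and $N\oplus N'$.

(f) Let $V$ be a finite extension of $N$ with $\delta(M,V)<10^{-4}$. Then $\delta(V^\perp,M^\perp)=\delta(M,V)$ and $\dim N^\perp/V^\perp=\dim V/N$. The inequality follows from \eqref{ext} by taking the infimum over $V$. By (a), (b) and Proposition \ref{P:add}(3),
\[
[N^\perp:M^\perp]=[N^\perp:V^\perp]+[V^\perp:M^\perp]=\dim V/N-\qd(M^\perp,V^\perp)=[M:N].
\]

(g) Let $M_0$ be the finite codimensional subspace in question. Then $A$ is bounded below on $M_0$, so $A$ is upper semi-Fredholm, and $\gap(M_0,AM_0)\le2\cdot10^{-6}$. By (c) and (a), $[M_0:N]=[AM_0:N]=-\dim N/AM_0=\Ind(A|_{M_0})$. By (b), $[M:N]=\dim M/M_0+\Ind(A|_{M_0})=\Ind A$.
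\end{proof}

\section{Essential complexes do not always lift}\label{S:lift}

If every Fredholm essential complex were a compact perturbation of a complex, as it is on Hilbert spaces, then Ambrozie's theorem would already define an index. The next result shows that this approach fails, and that one cannot use homotopies on the given spaces either.

\begin{theorem}\label{T:lift}
There are a separable reflexive Banach space $\cZ$ and a Fredholm essential complex
\begin{equation}\label{short}
0\longrightarrow\ell^2\xrightarrow{\ j\ }\cZ\xrightarrow{\ q\ }\ell^2\longrightarrow0
\end{equation}
such that:
\begin{itemize}
\item[(1)] there is no Fredholm complex $0\to\ell^2\to\cZ\to\ell^2\to0$;
\item[(2)] if $j'-j$ and $q'-q$ are compact, then $q'j'$ has infinite rank;
\item[(3)] every integer is the index of a Fredholm essential complex on these spaces.
\end{itemize}
\end{theorem}

The building blocks are finite dimensional parts of $\ell^2\oplus\ell^p$, renormed so that the two summands are close. That this can be done is due to Kadets \cite{K75}. The interpolation argument below follows Kalton and Ostrovskii \cite{KO99}.

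\begin{lemma}\label{L:block}
Let $0<\varepsilon\le1$, $1/p=1/2+\varepsilon/4$ and $k\ge1$. There is a norm on $\ell^2_k\oplus\ell^p_k$ such that both summands keep their norms, the gap between them is at most $\varepsilon$, and $(u,v)\mapsto\varepsilon u$ maps the unit ball onto the unit ball of $\ell^2_k$.
\end{lemma}

\begin{proof}[\bf Proof]
For a unit vector $x\in\ell^2_k$ and $0<\operatorname{Re}z<1$, put $x^{[z]}=\sgn(x)|x|^{2z}$, coordinatewise. This is a unit vector for the $\ell^{1/\operatorname{Re}z}$-norm, and $\Phi(x)=x^{[1/p]}$ is a bijection between the unit spheres of $\ell^2_k$ and $\ell^p_k$. For finitely many unit vectors $x_i$ and numbers $a_i\ge0$ we claim that
\begin{equation}\label{mazur}
\Big|\,\Big\|\sum a_ix_i\Big\|_2-\Big\|\sum a_i\Phi(x_i)\Big\|_p\,\Big|\le\varepsilon\sum a_i.
\end{equation}
For a unit vector $y\in\ell^2_k$, let $\phi_y(z)=\sum a_i\langle x_i^{[z]},y^{[1-z]}\rangle$, with the bilinear pairing. This function is analytic on the strip, and bounded by $\sum a_i$ by H\"older's inequality. By Cauchy's estimate, $|\phi_y'|\le4\sum a_i$ on $[1/2,3/4]$. The two norms in \eqref{mazur} are $\sup_y|\phi_y(1/2)|$ and $\sup_y|\phi_y(1/p)|$, which proves the claim.

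Take as unit ball the convex hull of the unit balls of the two summands and of the vectors $\varepsilon^{-1}(x,-\Phi(x))$ with $\|x\|_2=1$. This set is compact, balanced and absorbing. By \eqref{mazur}, the resulting norm satisfies
\[
\big|\,\|u\|_2-\|v\|_p\,\big|\le\|(u,v)\|\le\|u\|_2+\|v\|_p.
\]
So both summands keep their norms. The bound on the gap follows from $\|(x,0)-(0,\Phi(x))\|\le\varepsilon$, and the last assertion follows from the description of the unit ball.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:lift}]
Let $\cZ_n$ be the space of Lemma \ref{L:block} for $\varepsilon=1/n$ and $k=k_n=2^{4n^2}$, and write $p_n$ for the corresponding exponent. Let $\cZ$ be the $\ell^2$-sum of the $\cZ_n$, and identify $\ell^2$ with the $\ell^2$-sum of the spaces $\ell^2_{k_n}$. Define
\[
j\big((u_n)_n\big)=\big((u_n,0)\big)_n\ands q\big(((u_n,v_n))_n\big)=(u_n/n)_n.
\]
Then $j$ is an isometry, $q$ is surjective and $qj$ is compact. Put $M=\ran j$, $N=\kr q$ and $E_n=\cZ_1+\dots+\cZ_n$. By the lemma, $\delta(N,M+E_n)\le1/n$. Hence the quotient map $\cZ\to\cZ/M$ is compact on $N$, and \eqref{tilde} gives $\kr\wt q=\wt N\subset\wt M=\ran\wt j$. Also $\wt q\,\wt j=0$, $\wt j$ is injective and $\wt q$ is surjective. So \eqref{short} is a Fredholm essential complex.

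Suppose that (1) fails. Then the kernel $R$ of the last map of the complex and the quotient $\cZ/R$ are both isomorphic to Hilbert spaces. By a theorem of Enflo, Lindenstrauss and Pisier \cite{ELP75}, this implies that there are constants $K$ and $\alpha$ such that
\[
\operatorname*{Average}_{\pm}\Big\|\sum_{i=1}^k\pm z_i\Big\|\le K(\log k)^\alpha\Big(\sum_{i=1}^k\|z_i\|^2\Big)^{1/2}
\]
for all $k\ge2$ and $z_1,\dots,z_k\in\cZ$. For the unit vector basis of $\ell^{p_n}_{k_n}\subset\cZ$ this reads
\[
2^n=k_n^{1/p_n-1/2}\le K(4n^2\log2)^\alpha,
\]
which is false for large $n$.

For (2), suppose $q'j'$ has finite rank, and let $a$ be the restriction of $j'$ to $\kr(q'j')\simeq\ell^2$. Then $q'a=0$, the operator $a$ is upper semi-Fredholm, and $q'$ is lower semi-Fredholm. By \eqref{tilde},
\[
\wt{\kr q'}=\kr\wt q=\ran\wt j=\wt{\ran a}.
\]
By Lemma \ref{L:seq} the quotient map from $\kr q'$ onto $\kr q'/\ran a$ is compact, so this quotient is finite dimensional. Thus $a$ and $q'$ form a Fredholm complex, contrary to (1).

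For (3), replace $j$ by $jV$, with $V$ a Fredholm operator on $\ell^2$. The result is again a Fredholm essential complex. By \eqref{closed} and items (a) and (b) of Proposition \ref{P:rel}, its index is
\[
\dim\kr V+[\ran(jV):N]=\Ind V+[M:N].
\]
Here $[M:N]$ is an integer, being the index of \eqref{short}. Powers of the forward and backward shifts now give all integers.
\end{proof}

\section{Some cases where the index takes a classical form}\label{S:cases}

We finish by comparing \eqref{def} with the earlier definitions. Item (1) below is the index of Ambrozie \cite{A96a,A96b} and M\"uller \cite{M97}, item (2) is the split case of \cite{P82}, and item (3) is the Hilbert space index of \cite{C81}, in each case up to the sign convention.

\begin{proposition}\label{P:cases}
Let $(S,T)$ be an essential pair.
\begin{itemize}
\item[(1)] Suppose that $S$ and $T$ have closed range and that $ST$ and $TS$ have finite rank. Put $R_1=\kr S\cap\ran T$ and $R_2=\kr T\cap\ran S$, and suppose $\dim\kr S/R_1<\infty$. Then $(S,T)$ is upper semi-Fredholm and
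\[
\Ind(S,T)=\dim\frac{\kr S}{R_1}-\dim\frac{\ran T}{R_1}-\dim\frac{\kr T}{R_2}+\dim\frac{\ran S}{R_2}.
\]
\item[(2)] Suppose that $(S,T)$ comes from an essential complex \eqref{complex}, and that there are operators $h_i:\cX_i\to\cX_{i-1}$ with $h_{i+1}d_i+d_{i-1}h_i-I$ compact for all $i$. Put $G=\bigoplus h_{2i}$. Then $(S,T)$ is Fredholm and $\Ind(S,T)=\Ind(S+G)$.
\item[(3)] If $\cX$ and $\cY$ are Hilbert spaces and $(S,T)$ is upper semi-Fredholm, then $\Ind(S,T)=\Ind(S+T^*)$, where $T^*$ is the Hilbert space adjoint.
\end{itemize}
\end{proposition}

\begin{proof}[\bf Proof]
In (1), the spaces $\ran T/R_1$ and $\ran S/R_2$ are finite dimensional because $ST$ and $TS$ have finite rank. So the pair is upper semi-Fredholm by \eqref{tilde}, and the formula follows from \eqref{closed} and Proposition \ref{P:rel}(a).

In (2), the operators $\wt h_i$ form a contracting homotopy, so the pair is Fredholm. Put $H=\bigoplus h_{2i+1}$ and $F_t=tS+t^{-1}G$. Modulo compact operators, the two products of $F_t$ with $tT+t^{-1}H$ are $I+t^{-2}HG$ and $I+t^{-2}GH$. These are invertible, as $HG$ and $GH$ are nilpotent. Hence $F_t$ is Fredholm for all $t>0$, with index $\Ind(S+G)$. Define $A_t:M_t\to N_t$ by $A_t(x,tSx)=(tTF_tx,F_tx)$. For $z=(x,tSx)$ we have
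\[
z-A_tz=(HSx+K_tx,\,-t^{-1}Gx)
\]
with $K_t$ compact. On a suitable finite codimensional subspace of $\cX$ the norm of $K_t$ is at most $1/t$, and for $x$ in this subspace $\|z-A_tz\|\le t^{-1}(\|H\|+\|G\|+1)\|z\|$. For large $t$, Proposition \ref{P:rel}(g) gives $[M_t:N_t]=\Ind A_t=\Ind F_t$.

In (3) we may give $\cX\oplus\cY$ its Hilbert space norm, by Proposition \ref{P:rel}(d). Take $t$ large and $E$ finite dimensional with $\delta(M_t,N_t+E)<10^{-6}$. Let $P$ be the orthogonal projection onto $N_t$. If $z\in M_t$ is orthogonal to $(I-P)E$, then $\|z-Pz\|=\dist(z,N_t+E)\le10^{-6}\|z\|$. By Proposition \ref{P:rel}(g), $\Ind(S,T)$ is the index of $P:M_t\to N_t$. Finally, $P(x,tSx)=(tTy,y)$ with $y=t(I+t^2T^*T)^{-1}(S+T^*)x$.
\end{proof}

None of these cases covers \eqref{short} or any of its compact perturbations. Case (1) is excluded by Theorem \ref{T:lift}(2), and in cases (2) and (3) the space $\cZ$ would be isomorphic to a Hilbert space.

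The corner index mentioned in the introduction is a continuous homomorphism on the group of invertible operators on a direct sum of two essentially incomparable spaces; see \cite{D65} and \cite[Section 8]{HK26}. When the lower left corner is compact, the direct sum decomposition is no longer needed.

\begin{corollary}
Let $M$ be a subspace of $\cZ$ such that every operator from $M$ to $\cZ/M$ is compact. Then $U\mapsto[UM:M]$ is a locally constant homomorphism from the group of invertible operators on $\cZ$ to $\BZ$. If $P$ is a bounded projection onto $M$, then $[UM:M]=\Ind(PU|_M)$.
\end{corollary}

\begin{proof}[\bf Proof]
By hypothesis, $\delta_e(UM,M)=0$ for every invertible $U$. Items (b) and (d) of Proposition \ref{P:rel} give
\[
[UVM:M]=[UVM:UM]+[UM:M]=[VM:M]+[UM:M].
\]
Taking $V=U^{-1}$ shows that all values are finite. Local constancy follows from (c). The last statement follows from (g), applied to $P:UM\to M$, because $I-P$ is compact on $UM$.
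\end{proof}

We do not know whether the properties listed in Theorem \ref{T:main} determine the index uniquely.

\end{document}
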